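\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mn}{\mathsf{n}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mk}{\mathsf{k}}
\newcommand{\card}{\operatorname{card}}
\renewcommand{\Im}{\operatorname{Im}}

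\begin{document}

\title[Beating the logarithm for large point configurations]{Beating the logarithm in density theorems for large dilates of large point configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the critical density above which a measurable subset of $\R^d$ has to contain similar copies of each $n$-point configuration at all large scales. Kova\v{c} and Santos Sep\v{c}i\'{c} showed, using a random configuration, that it is at least $1-O((\log n)/n)$. We prove that it is at least
\[ 1-O\Big(\frac{\log n}{n\log\log\log n}\Big), \]
so the order of magnitude given by the random construction is not the true one. The proof combines Dirichlet's box principle, sets of integers with few products and many ratios, and the spectral gap of Hecke operators. We also show that the corresponding critical density for the $\ell^p$ norm, $p\in(1,\infty)\setminus\{2\}$, is exactly $1-1/n$ whenever $n\geq 2d+1$.
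\end{abstract}

\maketitle


\section{Introduction}

Density theorems of Euclidean Ramsey theory find all large dilates of a finite pattern inside any set that occupies a large enough portion of the space. That portion is measured by the \emph{upper Banach density}
\[ \overline{\rho}(E):=\lim_{R\to\infty}\sup_{x\in\R^d}\frac{|E\cap(x+[0,R]^d)|}{R^d} \]
of a measurable set $E\subseteq\R^d$. The sets constructed below also have a \emph{density}
\[ \textup{d}(E):=\lim_{R\to\infty}\frac{|E\cap[-R/2,R/2]^d|}{R^d}, \]
which never exceeds $\overline{\rho}(E)$.

For a non-degenerate simplex with at most $d$ vertices any positive density is enough, by a theorem of Bourgain \cite{Bou86}. The same paper shows that this fails for three equally spaced collinear points, and Graham \cite{Gra94} extended the counterexample to all non-spherical patterns. Falconer, Kova\v{c}, and Yavicoli then asked how the required density depends on the number of points.

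\begin{question}[{\cite[Question~1.6]{FKY22}}]
Determine the least number $\rho_{\min}(d,n)$ with the following property: if $E\subseteq\R^d$ is measurable, $\overline{\rho}(E)>\rho_{\min}(d,n)$, and $P\subseteq\R^d$ has $n$ points, then $E$ contains an isometric copy of $rP$ for all large $r$.
\end{question}

For $d\geq2$ they proved that
\[ 1-\frac{10\log n}{n^{1/5}}\leq\rho_{\min}(d,n)\leq 1-\frac{1}{n-1}. \]
The best lower bound known to us is due to Kova\v{c} and Santos Sep\v{c}i\'{c} \cite[Theorem~1]{KSS26} and it reads
\begin{equation}\label{eq:KSS}
\rho_{\min}(d,n)\geq 1-C\frac{\log n}{n}
\end{equation}
for large $n$. Their configuration is random and the logarithm is the cost of a union bound. In covering problems such a logarithm is often unavoidable, so \eqref{eq:KSS} could have been sharp. Our main result says that it is not.

\begin{theorem}\label{theorem:l2}
There are absolute constants $C$ and $n_0$ such that, for all integers $d\geq1$ and $n\geq n_0$, one can find
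\begin{itemize}
\item a collinear configuration $P\subseteq\R^d$ of $n$ points,
\item scales $r_j\to\infty$,
\item and a measurable set $E\subseteq\R^d$ of density
\[ \textup{d}(E)\geq 1-C\frac{\log n}{n\log\log\log n}, \]
\end{itemize}
for which none of the dilates $r_jP$ has an isometric copy in $E$.
\end{theorem}

In particular, $1-\rho_{\min}(d,n)=o((\log n)/n)$ uniformly in $d$. The theorem falls short of the bound $1-O(1/n)$ conjectured in \cite{KSS26}, which we neither prove nor disprove.

The question can also be asked for the norms $\|x\|_p:=(\sum_i|x_i|^p)^{1/p}$ with $1<p<\infty$. An \emph{$\ell^p$-isometric copy} of $rP$ is the image of a map $\phi\colon P\to\R^d$ satisfying $\|\phi(y)-\phi(y')\|_p=r\|y-y'\|_p$ for all $y,y'\in P$. Let $\rho_{\min}(d,n,p)$ be the critical density for such copies. For $p\neq2$ and $n\geq2d+1$ it was shown in \cite[Theorem~3]{KSS26} that $\rho_{\min}(d,n,p)\geq1-1/(n-2d+2)$. A small change of the configuration used there gives the optimal result.

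\begin{theorem}\label{theorem:lp}
Let $d\geq1$, $n\geq2d+1$, and $p\in(1,\infty)\setminus\{2\}$. One can find an $n$-point configuration $P\subseteq\R^d$, scales $r_j\to\infty$, and a measurable set $E\subseteq\R^d$ with $\textup{d}(E)=1-1/n$, for which none of the dilates $r_jP$ has an $\ell^p$-isometric copy in $E$.
\end{theorem}

A set with $\overline{\rho}(E)>1-1/n$ contains a translate of every $n$-point set \cite[Proposition~1.3]{FKY22}, so the threshold is now known exactly.

\begin{corollary}
If $p\in(1,\infty)\setminus\{2\}$ and $n\geq2d+1$, then $\rho_{\min}(d,n,p)=1-1/n$.
\end{corollary}

As in \cite{Bou86,FKY22,KSS26}, the set in Theorem~\ref{theorem:l2} is a union of concentric annuli, and the theorem reduces to a statement about quadratic polynomials modulo $1$.

\begin{proposition}\label{proposition:main}
For all large $n$ there are an $n$-element set $P\subseteq\Z$, a number $A>0$, and a finite union of intervals $F\subseteq\T$ of measure
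\begin{equation}\label{eq:sizeF}
|F|\ll\frac{\log n}{n\log\log\log n}
\end{equation}
such that, whatever $B_0,B_1\in\R$ are, the set
\begin{equation}\label{eq:quadset}
\big\{(Ak^2+B_1k+B_0)\bmod 1 \,:\, k\in P\big\}
\end{equation}
meets $F$.
\end{proposition}

In the earlier papers $F$ was a single interval. Here it consists of many intervals, and its arithmetic structure is matched with that of $P$. Let us describe the mechanism informally. Say that a set $P_0$ has \emph{cost} $K=|F|\card P_0$. If it is random, then it misses $F$ with probability about $e^{-K}$. Polynomially many pairs $(B_0,B_1)$ have to be handled, which leads to $K\asymp\log n$. We will build blocks $P_0$ that fail with probability only $m^{-cK}$, where $m$ is a large parameter. This is done in three steps.

First, if $\cL$ is the positive half of a symmetric generalized progression of size about $m^3$, then the box principle makes
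\[ l\Big(B_0+\frac{k}{l}B_1\Big)=lB_0+kB_1 \]
very close to an integer for some $l\in\cL$ and some small $k$. The only exception occurs when $B_1$ is unusually close to a rational number, which has probability $O(m^{-3})$. This suggests putting the fractions $k/l$ into $P_0$, and putting into $F$ the points that multiplication by some $l$ sends near $0$.

Second, this choice is wasteful, as a fraction with denominator $l$ is tested only against the part of $F$ with the same $l$. We remove the waste by taking both the denominators and the multipliers from a product set $U\cL$. The box principle can then be applied once for every ratio of two elements of $U$. In Section~\ref{sec:multipliers} we choose $U$ so that the cost per ratio is bounded. It is a product of discrete simplices, a type of example familiar from the comparison of sumsets with difference sets \cite{HRY99}.

Third, the exceptional events attached to different ratios are almost independent. This is shown in Section~\ref{sec:hecke}. It is an instance of the equidistribution of Hecke points \cite{COU01}, and we pass from two events to many by repeated splitting, in the spirit of \cite{BEG20}.

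In Section~\ref{sec:proofprop} we take $P$ to be a union of random translates of $P_0$. On each translate the quadratic term merely shifts the linear coefficient, a device also used in \cite[Section~5]{KSS26}. Finitely many shifts, one of which is always badly approximable, appear likewise in the dense forests of Peres (see \cite{Bis11}) and of Adiceam, Solomon, and Weiss \cite{ASW22}. Theorem~\ref{theorem:lp} is proved separately in Section~\ref{sec:lp}.

\subsection*{Notation}
Both $X\ll Y$ and $X=O(Y)$ mean that $|X|\leq CY$ with an absolute constant $C$. We put $\T=\R/\Z$ and write $\|x\|$ for the distance from $x$ to the nearest integer. Lebesgue measure is denoted by $|\cdot|$ and cardinality by $\card$. For sets $X,Y$ of positive numbers, $XY:=\{xy:x\in X,\,y\in Y\}$. The vectors $\mathbf{e}_1,\ldots,\mathbf{e}_d$ form the standard basis of $\R^d$.

For $q_0\geq2$, a set $T$ of positive integers is called \emph{$q_0$-separated} if for any two distinct elements of $T$ there is a prime $q\geq q_0$ that occurs in their factorizations with different exponents.


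\section{Reduction of Theorem~\ref{theorem:l2} to Proposition~\ref{proposition:main}}

\begin{proof}[Proof of Theorem~\ref{theorem:l2}]
Let $P$, $A$, and $F$ come from Proposition~\ref{proposition:main} and place $P$ on the first coordinate axis. Put
\[ E:=\big\{x\in\R^d \,:\, \|x\|_2^2\bmod1\notin F\big\},\qquad r_j:=(A+j)^{1/2}\quad(j\geq1). \]
Lemma~\ref{lem:density} gives $\textup{d}(E)=1-|F|$. By Lemma~\ref{lem:geometry}(a), any isometric copy of $r_jP$ equals $\{x+r_jkv:k\in P\}$ for some $x,v\in\R^d$ with $\|v\|_2=1$. For integers $k$ we have
\[ \|x+r_jkv\|_2^2\equiv Ak^2+2r_j(x\cdot v)k+\|x\|_2^2\pmod 1. \]
The proposition provides $k\in P$ for which this value belongs to $F$. The corresponding point of the copy lies outside $E$.
\end{proof}


\section{Multipliers with few products and many ratios}
\label{sec:multipliers}

This section contains the combinatorial part of the construction.

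\begin{lemma}\label{lem:multipliers}
For every large integer $m$ there are a vector $\tau\in\Z^3$, a finite set $U$ of positive integers, and a positive integer $\Omega$ such that the sets
\[ \cL:=\big\{|a\cdot\tau| \,:\, a\in\Z^3,\ 0<\|a\|_\infty\leq m\big\},\quad W:=U\cL,\quad T:=\Big\{\frac{\Omega u}{v} \,:\, u,v\in U\Big\} \]
have the following properties.
\begin{itemize}
\item[(a)] Elements of $W$ are positive divisors of $\Omega$, and $\log\Omega\leq e^{3m^2}$.
\item[(b)] We have $m^2\leq\card T\leq e^{m^2}$ and $(\card W)^2\ll m^3\card T$.
\item[(c)] Elements of $T$ are divisors of $\Omega^2$ lying in $[e^{-m^2}\Omega,e^{m^2}\Omega]$.
\item[(d)] The set $T$ is $q_0$-separated, where $q_0:=\exp(e^{2m^2})$.
\end{itemize}
\end{lemma}

\begin{proof}
We first choose $\tau$. Let $\cA$ contain one member of each pair $\pm a$ of primitive vectors in $\Z^3$ with $\|a\|_\infty\leq m$, so that $\card\cA\leq14m^3$. Bertrand's postulate supplies distinct primes
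\[ q_a\in[q_0,2^{\card\cA+1}q_0],\quad a\in\cA. \]
Let $\Pi$ be their product and note that $\log\Pi\ll m^3e^{2m^2}$.

Fix $a\in\cA$. For $a'\in\cA\setminus\{a\}$, the cross product $a\times a'$ is nonzero and its entries are at most $2m^2<q_a$ in absolute value. Thus $a$ and $a'$ are linearly independent modulo $q_a$. Among the $q_a^2$ solutions of $a\cdot\tau\equiv0\pmod{q_a}$, exactly $q_a$ also solve $a'\cdot\tau\equiv0\pmod{q_a}$. As $\card\cA<q_a$, some solution satisfies none of these additional congruences. By the Chinese remainder theorem we can therefore select $\tau$ so that the numbers $\lambda_a:=|a\cdot\tau|$ satisfy
\begin{equation}\label{eq:ownprime}
q_a\mid\lambda_{a'}\iff a=a'\qquad(a,a'\in\cA).
\end{equation}
Only the class of $\tau$ modulo $\Pi$ matters here, so we may also require
\[ (4m)^i\Pi\leq\tau_i<\big((4m)^i+1\big)\Pi\quad\text{for } i=1,2,3. \]
For $a\in\cA$ the sum $\sum_i a_i(4m)^i$ is a nonzero multiple of $4m$, and it differs from $a\cdot\tau/\Pi$ by at most $3m$. Hence
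\begin{equation}\label{eq:lambdasize}
m\Pi\leq\lambda_a\leq200m^4\Pi.
\end{equation}
The numbers $\lambda_a$ are multiplicatively independent by \eqref{eq:ownprime}, and
\[ \cL=\big\{g\lambda_a \,:\, a\in\cA,\ g\in\Z,\ 1\leq g\leq m/\|a\|_\infty\big\}. \]

Next, we define $U$. Partition $\cA$ into the classes
\[ \cA_j:=\big\{a\in\cA \,:\, 2^{j-1}\leq m/\|a\|_\infty<2^j\big\},\quad j\geq1, \]
and from now on let $j$ run only over the nonempty ones. Write
\[ \Lambda_j:=\{\lambda_a:a\in\cA_j\},\qquad \alpha_j:=\card\cA_j,\qquad \beta_j:=\Big\lfloor\frac{\sqrt{\alpha_j}}{2j}\Big\rfloor,\qquad \beta:=\sum_j\beta_j. \]
Then $\alpha_j\ll8^{-j}m^3$ and $\beta\ll m^{3/2}$. Let $U$ be the set of all products that have, for every $j$, exactly $\beta_j$ factors from $\Lambda_j$, with repetitions allowed. Multiplicative independence gives
\[ \card U=\prod_j\binom{\alpha_j+\beta_j-1}{\beta_j}. \]
Passing from $U$ to $U\Lambda_j$ replaces $\beta_j$ with $\beta_j+1$ in this formula, so
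\[ \frac{\card(U\Lambda_j)}{\card U}=\frac{\alpha_j+\beta_j}{\beta_j+1}\leq4j\sqrt{\alpha_j}. \]
Every element of $W$ belongs to $gU\Lambda_j$ for some $j$ and some integer $1\leq g<2^j$. Consequently,
\begin{equation}\label{eq:products}
\card W\leq\sum_j2^j\cdot4j\sqrt{\alpha_j}\,\card U\ll m^{3/2}\card U\sum_{j\geq1}j\,2^{-j/2}\ll m^{3/2}\card U.
\end{equation}
The convergence of the last series is the reason for working in $\Z^3$.

To count ratios, pick $u,v\in U$ independently and uniformly at random. By symmetry, the expected exponent of a given $\lambda_a\in\Lambda_j$ in $u$ is $\beta_j/\alpha_j$. The probability that some $\lambda_a$ occurs in both $u$ and $v$ is thus at most
\[ \sum_j\alpha_j\Big(\frac{\beta_j}{\alpha_j}\Big)^2\leq\sum_{j\geq1}\frac{1}{4j^2}<\frac12. \]
A pair $(u,v)$ with no common factor $\lambda_a$ can be recovered from $u/v$. Hence there are at least $(\card U)^2/2$ distinct ratios, which together with \eqref{eq:products} proves the second claim in (b). The primitive vectors $(c,c',1)$ with $m/2<c\leq m$ and $|c'|\leq m$ show that $\alpha_1\geq m^2$. In particular $\beta_1\geq1$, and for large $m$ we get
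\[ m^2\leq\alpha_1\leq\card U\leq\card T\leq(14m^3)^{2\beta}\leq e^{m^2}. \]

Finally, put
\[ \Omega:=m!\prod_{a\in\cA}\lambda_a^{\beta+1}. \]
It is divisible by all elements of $W$, and \eqref{eq:lambdasize} gives $\log\Omega\ll m^{8}e^{2m^2}$, so (a) holds. Any $u,v\in U$ divide $\Omega$, so $\Omega u/v$ is an integer dividing $\Omega^2$. Both $u$ and $v$ have exactly $\beta$ factors $\lambda_a$, so \eqref{eq:lambdasize} also gives $u/v\leq(200m^3)^\beta\leq e^{m^2}$. This proves (c). The quotient of two distinct elements of $T$ is a product of integer powers of the numbers $\lambda_a$ in which some $\lambda_a$ has a nonzero exponent. By \eqref{eq:ownprime}, the prime $q_a$ then has a nonzero exponent in that quotient, which is (d).
\end{proof}


\section{Rational approximation of many multiples}
\label{sec:hecke}

For a finite set $T$ of positive integers, an integer $N\geq1$, and $\eta>0$, define
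\[ \cB(T,N,\eta):=\Big\{x\in\T \,:\, \min_{1\leq k\leq N}\|ktx\|\leq\eta\ \text{ for every } t\in T\Big\}. \]
Each $t$ imposes a condition of probability at most $2N\eta$. We need to know that these conditions are nearly independent when $T$ is separated by large primes.

\begin{lemma}\label{lem:measure}
Let $T$ be a nonempty $q_0$-separated set of divisors of a positive integer $Q$. Suppose that $T\subseteq[t_0/H,t_0H]$ for some $t_0,H\geq1$, that $Q\leq N^2$, and that $N\eta\leq1/8$. Then
\[ |\cB(T,N,\eta)|\ll H\log(2Q)\Big((8N\eta)^{\card T}+q_0^{-1/4}\card T\Big). \]
\end{lemma}

We recall the necessary background; see \cite{Iwa02} for the hyperbolic geometry. Let $G$ be the group of real $2\times2$ matrices with positive determinant, taken modulo scalars. It acts on the upper half-plane by M\"obius transformations. Write
\[ \mn(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \ma(y):=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad \mk(\theta):=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}. \]
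Each $g\in G$ is uniquely $\mn(x)\ma(y)\mk(\theta)$ with $x\in\R$, $y>0$, $\theta\in[0,\pi)$, and $d\mu=\pi^{-1}y^{-2}\,dx\,dy\,d\theta$ is a two-sided Haar measure. Let $\Gamma:=\mathrm{PSL}_2(\Z)$, and let $\Gamma_0(Q)$ be the subgroup in which the lower left entry is divisible by $Q$. Then
\begin{equation}\label{eq:volume}
\mu\big(\Gamma_0(Q)\backslash G\big)=\frac{\pi}{3}Q\prod_{\substack{q\mid Q\\ q\text{ prime}}}\Big(1+\frac1q\Big)\ll Q\log(2Q).
\end{equation}

If a bounded measurable function $f$ on $G$ is left-invariant under a finite-index subgroup $\Gamma'$ of $\Gamma$, then $\cM(f)$ denotes its average over $\Gamma'\backslash G$. This does not depend on the choice of $\Gamma'$. The mean $\cM$ is invariant under right translations. It is also invariant under left translations by rational matrices $\gamma\in G$, because $\gamma^{-1}\Gamma'\gamma$ is commensurable with $\Gamma$ and $g\mapsto\gamma g$ induces a measure-preserving bijection $\gamma^{-1}\Gamma'\gamma\backslash G\to\Gamma'\backslash G$.

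For a prime $q\nmid Q$, the \emph{Hecke operator}
\[ (\cH_qf)(g):=\frac{1}{q+1}\bigg(f\big(\ma(q)g\big)+\sum_{j=0}^{q-1}f\bigg(\begin{pmatrix}1&j\\0&q\end{pmatrix}g\bigg)\bigg) \]
preserves the class of $\Gamma_0(Q)$-invariant functions. Our only deep input is the standard estimate
\begin{equation}\label{eq:hecke}
\cM\big(|\cH_qf-\cM(f)|^2\big)^{1/2}\leq2q^{-1/4}\,\cM\big(|f|^2\big)^{1/2},
\end{equation}
valid for all such functions and uniformly in $Q$. Indeed, the orthogonal complement of the constants in $L^2(\Gamma_0(Q)\backslash G)$ decomposes into cuspidal and Eisenstein constituents \cite{GJ79}. On each of them $\cH_q$ acts as a scalar $\lambda\sqrt{q}/(q+1)$. In the Eisenstein case $|\lambda|\leq2$, while in the cuspidal case $|\lambda|\leq q^{7/64}+q^{-7/64}$ by the theorem of Kim and Sarnak \cite{KS03}.

\begin{lemma}\label{lem:mixing}
Let $T$ be a nonempty finite $q_0$-separated set. For each $t\in T$, let $f_t\colon G\to[0,1]$ be measurable and left $\Gamma$-invariant. Then $\Psi(g):=\prod_{t\in T}f_t(\ma(t)g)$ is left $\Gamma_0(Q)$-invariant for every common multiple $Q$ of the elements of $T$, and
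\[ \Big|\cM(\Psi)-\prod_{t\in T}\cM(f_t)\Big|\leq3q_0^{-1/4}(\card T-1). \]
\end{lemma}

\begin{proof}
The invariance follows from $\ma(t)\Gamma_0(Q)\ma(t)^{-1}\subseteq\Gamma$ for $t\mid Q$. We prove the estimate by induction on $\card T$. For a singleton it is the invariance of $\cM$ under $\ma(t)$.

Let $\card T\geq2$. Dividing all elements of $T$ by their greatest common divisor only translates $\Psi$ by a rational matrix, so we may assume that this divisor is $1$. By separation there is a prime $q\geq q_0$ for which both
\[ T_0:=\{t\in T:q\nmid t\}\quad\text{and}\quad T_1:=\{t\in T:q\mid t\} \]
are nonempty. Factor $\Psi=\Psi_0\Psi_1$ accordingly. The function $\Psi_0$ is $\Gamma_0(Q_0)$-invariant, where $Q_0:=\prod_{t\in T_0}t$ is not divisible by $q$. The function $\Psi_1$ is left-invariant under $\mn(j/q)$ for all $j\in\Z$, since $\ma(t)\mn(j/q)=\mn(tj/q)\ma(t)$. Therefore
\[ \cM(\Psi)=\cM(\Phi\Psi_1),\quad\text{where}\quad\Phi(g):=\frac1q\sum_{j=0}^{q-1}\Psi_0\big(\mn(j/q)g\big). \]
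In $G$ we have $\mn(j/q)=\big(\begin{smallmatrix}1&j\\0&q\end{smallmatrix}\big)\ma(q)$, and $0\leq\Psi_0\leq1$, so
\[ \big|\Phi(g)-(\cH_q\Psi_0)(\ma(q)g)\big|\leq\frac{1}{q+1}. \]
Using $0\leq\Psi_1\leq1$, the invariance of $\cM$ under $\ma(q)$, and \eqref{eq:hecke} with $Q=Q_0$, we obtain
\[ \big|\cM(\Psi)-\cM(\Psi_0)\cM(\Psi_1)\big|\leq\frac{1}{q+1}+\cM\big(|\cH_q\Psi_0-\cM(\Psi_0)|\big)\leq3q_0^{-1/4}. \]
It remains to apply the induction hypothesis to $T_0$ and $T_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:measure}]
Regard $\cB:=\cB(T,N,\eta)$ as a subset of $[0,1)$. For $z$ in the upper half-plane put
\[ h(z):=\max_{\gamma\in\Gamma}\Im(\gamma z). \]
The function $\log h$ is $1$-Lipschitz in the hyperbolic metric $\varrho$, because $\log\Im$ is. Let $Y:=1/(8N\eta)\geq1$ and define
\[ f_t(g):=\begin{cases}1&\text{if } h\big(g(it_0/t)\big)\geq Y,\\ 0&\text{otherwise.}\end{cases} \]
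On the standard fundamental domain of $\Gamma$, which has area $\pi/3$, we have $h=\Im$. Together with the right invariance of $\cM$ this gives $\cM(f_t)=3/(\pi Y)\leq8N\eta$. The function $\Psi$ from Lemma~\ref{lem:mixing} thus satisfies
\begin{equation}\label{eq:meanPsi}
\cM(\Psi)\leq(8N\eta)^{\card T}+3q_0^{-1/4}\card T.
\end{equation}

Set $y_0:=\eta/N$ and $y_1:=y_0/t_0$, and thicken $\cB$ to
\[ \cR:=\Big\{\mn(x)\ma(y)\mk(\theta) \,:\, x\in\cB,\ y_1\leq y\leq2y_1,\ 0\leq\theta\leq\frac{1}{2H}\Big\},\qquad \mu(\cR)=\frac{|\cB|}{4\pi Hy_1}. \]
We claim that $\Psi=1$ on $\cR$. Take $g=\mn(x)\ma(y)\mk(\theta)\in\cR$ and $t\in T$. As $x\in\cB$, there are coprime integers $c,c'$ with $1\leq c\leq N$ and $|ctx+c'|\leq\eta$. An element of $\Gamma$ with bottom row $(c,c')$ shows that
\[ h(tx+iy_0)\geq\frac{y_0}{(ctx+c')^2+c^2y_0^2}\geq\frac{1}{2N\eta}=4Y. \]
Write $\sigma:=t_0/t\in[1/H,H]$. The map $\mk(\theta)$ is the hyperbolic rotation about $i$ through the angle $2\theta$, so
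\[ \varrho\big(\mk(\theta)(i\sigma),i\sigma\big)\leq2\sinh\frac{\varrho\big(\mk(\theta)(i\sigma),i\sigma\big)}{2}=\Big|\sigma-\frac1\sigma\Big|\sin\theta\leq\frac12<\log2. \]
Applying the isometry $\ma(t)\mn(x)\ma(y)$, we see that $\ma(t)g(i\sigma)$ is within distance $\log2$ of $tx+it_0y$, which in turn is within distance $\log2$ of $tx+iy_0$. Hence $h(\ma(t)g(i\sigma))\geq Y$, that is, $f_t(\ma(t)g)=1$. The claim follows.

Next, fix any $g\in G$ and let $J$ be the number of $\gamma\in\Gamma_0(Q)$ with $\gamma g\in\cR$. Put $z:=g(i)$. Such a $\gamma$ is determined by its bottom row $\pm(c,c')$, since $\cB\subseteq[0,1)$. Moreover, $\Im(\gamma z)\geq y_1$ means that $|cz+c'|^2\leq(\Im z)/y_1$. We thus get $J$ pairwise non-proportional pairs of vectors $\pm(cz+c')$ in the lattice $\Z Qz+\Z$ of covolume $Q\Im z$, all lying in a disc of area $\pi(\Im z)/y_1$ around $0$. Suppose that $J\geq2$ and order these vectors by their arguments. Consecutive ones span $2J$ non-overlapping triangles inside the disc, each of area at least $(Q\Im z)/2$. Therefore
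\[ J\leq\frac{\pi}{Qy_1}. \]
This is true for $J\leq1$ as well, because $Qy_1\leq N\eta\leq1$.

Unfolding the integral of $\Psi$ over $\cR$ now yields
\[ \frac{|\cB|}{4\pi Hy_1}=\int_{\cR}\Psi\,d\mu\leq\frac{\pi}{Qy_1}\,\mu\big(\Gamma_0(Q)\backslash G\big)\,\cM(\Psi), \]
and the lemma follows from \eqref{eq:volume} and \eqref{eq:meanPsi}.
\end{proof}


\section{Proof of Proposition~\ref{proposition:main}}
\label{sec:proofprop}

\begin{proof}[Proof of Proposition~\ref{proposition:main}]
Let $n$ be large and apply Lemma~\ref{lem:multipliers} with
\[ m:=\Big\lfloor\frac12\sqrt{\log\log n}\Big\rfloor. \]
Its parts (a) and (b) give
\[ \log\Omega\leq(\log n)^{3/4},\qquad\card T\leq(\log n)^{1/4},\qquad\card W\leq\log n. \]
Introduce the parameters
\[ s:=\Big\lceil\frac{5\log n}{\card T\,\log m}\Big\rceil,\qquad N:=\Big\lfloor\frac{n}{3s\card W}\Big\rfloor,\qquad\delta:=\frac{1}{m^3N},\qquad D:=m^3N^3\Omega^3. \]
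For large $n$ we have
\[ s\card T\ll\frac{\log n}{\log m},\qquad\Omega\leq N,\qquad D\leq n^4. \]
Define
\[ A:=\frac{1}{2D},\qquad F:=\bigcup_{w\in W}\big\{x\in\T:\|wx\|\leq2\delta\big\},\qquad P_0:=\Big\{\frac{k\Omega}{w} \,:\, w\in W,\ k\in\Z,\ |k|\leq N\Big\}. \]
Then $P_0$ is a set of at most $3N\card W\leq n/s$ integers. By Lemma~\ref{lem:multipliers}(b),
\[ |F|\leq\frac{4\card W}{m^3N}\ll\frac{s(\card W)^2}{m^3n}\ll\frac{s\card T}{n}\ll\frac{\log n}{n\log m}, \]
which is \eqref{eq:sizeF}.

Abbreviate $\cB(\eta):=\cB(T,N,\eta)$. We use Lemma~\ref{lem:measure} with $Q=\Omega^2$, $t_0=\Omega$, $H=e^{m^2}$, and $\eta=2\delta$; its hypotheses hold by parts (c) and (d) of Lemma~\ref{lem:multipliers}. Since $\card T\leq e^{m^2}$ and $\log q_0=e^{2m^2}$, we have $q_0^{-1/4}\card T\leq m^{-3\card T}$. Hence
\[ |\cB(2\delta)|\ll e^{4m^2}\Big(\frac{16}{m^3}\Big)^{\card T}. \]
As $\card T\geq m^2$, it follows for large $n$ that
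\begin{equation}\label{eq:badsmall}
|\cB(2\delta)|\leq m^{-\card T}.
\end{equation}

We now choose the translates of $P_0$. Call a residue $j\in\Z/D\Z$ \emph{bad} if the interval $[j/D,(j+1)/D)\bmod1$ meets $\cB(\delta)$. For $k\leq N$ and $t\in T$ we have $kt/D\leq N\Omega^2/D\leq\delta$, so such an interval is contained in $\cB(2\delta)$. By \eqref{eq:badsmall}, the proportion of bad residues is at most $m^{-\card T}$. Pick $M_1,\ldots,M_s$ independently and uniformly from $\{0,1,\ldots,D-1\}$. The probability that there is a residue $j$ for which all of $j+M_1,\ldots,j+M_s$ are bad does not exceed
\[ Dm^{-s\card T}\leq n^4\cdot n^{-5}<1. \]
Fix an outcome for which there is no such $j$. Taking $j=\lfloor DB_1\rfloor$ we conclude that
\begin{equation}\label{eq:goodshift}
\text{for each } B_1\in\R \text{ there is an index } i \text{ with } \Big(B_1+\frac{M_i}{D}\Big)\bmod1\notin\cB(\delta).
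\end{equation}
The union of the sets $M_i+P_0$, $1\leq i\leq s$, has at most $n$ elements. Let $P$ be any set of exactly $n$ integers that contains it.

Let $B_0,B_1\in\R$ be given. Take $i$ from \eqref{eq:goodshift} and write
\[ B_1':=B_1+\frac{M_i}{D},\qquad B_0':=AM_i^2+B_1M_i+B_0, \]
so that for all $\nu$
\begin{equation}\label{eq:expand}
A(M_i+\nu)^2+B_1(M_i+\nu)+B_0=A\nu^2+B_1'\nu+B_0'.
\end{equation}
By the choice of $i$, there is an element $t=\Omega u/v$ of $T$, with $u,v\in U$, such that
\begin{equation}\label{eq:notapprox}
\|ktB_1'\|>\delta\quad\text{for } k=1,2,\ldots,N.
\end{equation}
Consider the points
\[ \big((a\cdot\tau)uB_0'+ktB_1'\big)\bmod1,\qquad a\in\{0,1,\ldots,m\}^3,\quad k\in\{0,1,\ldots,N\}. \]
There are more than $m^3N=1/\delta$ pairs $(a,k)$, so two of them give points at distance at most $\delta$. Their difference is a nonzero pair $(a,k)$ with $\|a\|_\infty\leq m$, $|k|\leq N$, and
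\[ \|(a\cdot\tau)uB_0'+ktB_1'\|\leq\delta. \]
Here $a\neq0$ because of \eqref{eq:notapprox}. After changing the sign of the pair if necessary, $l:=a\cdot\tau$ belongs to $\cL$. Both $ul$ and $vl$ are in $W$, so we can put
\[ w:=ul\in W,\qquad\nu:=\frac{k\Omega}{vl}\in P_0. \]
Then
\[ w(B_1'\nu+B_0')=ktB_1'+luB_0'\qquad\text{and}\qquad 0\leq wA\nu^2\leq\frac{N^2\Omega^3}{2D}\leq\delta. \]
Thus $\|w(A\nu^2+B_1'\nu+B_0')\|\leq2\delta$. In view of \eqref{eq:expand}, the element $M_i+\nu$ of $P$ gives a point of the set \eqref{eq:quadset} that lies in $F$.
\end{proof}

The factor gained over \eqref{eq:KSS} is $\log m$. Our set $U$ is exponentially large in a power of $m$, while a single block already has cost of order $(\card U)^2$, which must stay below $\log n$. This accounts for the triple logarithm.


\section{Proof of Theorem~\ref{theorem:lp}}
\label{sec:lp}

The rigidity argument below is that of \cite[Section~4]{KSS26}. The new point is to give different lengths to the arms of the cross, so that every point of the configuration contributes its own residue modulo $n$.

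\begin{proof}[Proof of Theorem~\ref{theorem:lp}]
Take the $n$-point set
\[ P:=\{0\}\cup\{\pm i\,\mathbf{e}_i:1\leq i\leq d\}\cup\{k\,\mathbf{e}_1:k\in\Z,\ d<k<n-d\}. \]
Write $S(x):=x_1+\cdots+x_d$ and put
\[ E:=\big\{x\in\R^d \,:\, S(x)\notin[0,1/n)+\Z\big\},\qquad r_j:=j+\frac1n. \]
Integrating first in $x_1$ shows that $\textup{d}(E)=1-1/n$.

Let $\phi(P)$ be an $\ell^p$-isometric copy of $r_jP$ and let $x:=\phi(0)$. Lemma~\ref{lem:geometry}(a), applied to each coordinate axis, gives $\ell^p$-unit vectors $v_1,\ldots,v_d$ such that
\[ \phi(k\mathbf{e}_i)=x+r_jkv_i\quad\text{whenever } k\mathbf{e}_i\in P. \]
For $i\neq l$, the distances from $i\mathbf{e}_i$ to $\pm l\mathbf{e}_l$ yield
\[ \|iv_i+lv_l\|_p^p=\|iv_i-lv_l\|_p^p=i^p+l^p=\|iv_i\|_p^p+\|lv_l\|_p^p. \]
By Lemma~\ref{lem:geometry}(b), the $d$ unit vectors $v_i$ have pairwise disjoint supports. Each is therefore a standard basis vector up to a sign, and $\sigma_i:=S(v_i)\in\{-1,1\}$. It follows that
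\[ S\big(\phi(k\mathbf{e}_i)\big)\equiv S(x)+\frac{\sigma_ik}{n}\pmod1. \]
As $k\mathbf{e}_i$ runs over $P$, the integer $\sigma_ik$ takes the values $0,\pm1,\ldots,\pm d$ and the values $\sigma_1k$ with $d<k<n-d$. For either sign $\sigma_1$ this is a complete residue system modulo $n$. So $S(\phi(P))\bmod1$ consists of $n$ equally spaced points, one of which falls into $[0,1/n)$. Hence $\phi(P)\not\subseteq E$.
\end{proof}


\appendix

\section{Auxiliary lemmas}

The first lemma is a variant of \cite[Lemma~6]{KSS26} for sets other than intervals.

\begin{lemma}\label{lem:density}
For every measurable $F\subseteq\T$, the set $\{x\in\R^d:\|x\|_2^2\bmod1\in F\}$ has density $|F|$.
\end{lemma}

\begin{proof}
Regard $f:=\mathbf{1}_F-|F|$ as a $1$-periodic function on $\R$. Both $f$ and its integrals over arbitrary intervals are bounded by $1$ in absolute value. For $R\geq2$ and $c\in\R$ we thus have
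\[ \int_{-R/2}^{R/2}f(x_1^2+c)\,dx_1=\int_0^{R^2/4}\frac{f(y+c)}{\sqrt{y}}\,dy=O(1), \]
where the integral over $[0,1]$ is estimated trivially and the rest by the second mean value theorem. Substitute $c=x_2^2+\cdots+x_d^2$, integrate in the remaining variables, and divide by $R^d$.
\end{proof}

The following two facts are proved in \cite[Lemmas~7 and~8]{KSS26}. The first one comes from strict convexity, and the second one is the equality case of Clarkson's inequalities \cite{Cla36}.

\begin{lemma}\label{lem:geometry}
Let $1<p<\infty$.
\begin{itemize}
\item[(a)] If $P\subseteq\R$ is finite, $r>0$, and points $y_k\in\R^d$, $k\in P$, satisfy $\|y_k-y_{k'}\|_p=r|k-k'|$, then $y_k=x+rkv$ for some $x,v\in\R^d$ with $\|v\|_p=1$ and all $k\in P$.
\item[(b)] If $p\neq2$ and $x,y\in\R^d$ satisfy $\|x+y\|_p^p+\|x-y\|_p^p=2\|x\|_p^p+2\|y\|_p^p$, then $x$ and $y$ have disjoint supports.
\end{itemize}
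\end{lemma}


\begin{thebibliography}{99}

\bibitem{ASW22}
F.~Adiceam, Y.~Solomon, and B.~Weiss, \emph{Cut-and-project quasicrystals, lattices and dense forests}, J. Lond. Math. Soc. (2) \textbf{105} (2022), 1167--1199.

\bibitem{Bis11}
C.~J. Bishop, \emph{A set containing rectifiable arcs QC-locally but not QC-globally}, Pure Appl. Math. Q. \textbf{7} (2011), 121--138.

\bibitem{BEG20}
M.~Bj\"orklund, M.~Einsiedler, and A.~Gorodnik, \emph{Quantitative multiple mixing}, J. Eur. Math. Soc. \textbf{22} (2020), 1475--1529.

\bibitem{Bou86}
J.~Bourgain, \emph{A Szemer\'edi type theorem for sets of positive density in $\R^k$}, Israel J. Math. \textbf{54} (1986), 307--316.

\bibitem{Cla36}
J.~A. Clarkson, \emph{Uniformly convex spaces}, Trans. Amer. Math. Soc. \textbf{40} (1936), 396--414.

\bibitem{COU01}
L.~Clozel, H.~Oh, and E.~Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. \textbf{144} (2001), 327--351.

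\bibitem{FKY22}
K.~Falconer, V.~Kova\v{c}, and A.~Yavicoli, \emph{The density of sets containing large similar copies of finite sets}, J. Anal. Math. \textbf{148} (2022), 339--359.

\bibitem{GJ79}
S.~Gelbart and H.~Jacquet, \emph{Forms of $\mathrm{GL}(2)$ from the analytic point of view}, Automorphic forms, representations and $L$-functions, Proc. Sympos. Pure Math., vol.~33, Part~1, Amer. Math. Soc., 1979, pp.~213--251.

\bibitem{Gra94}
R.~L. Graham, \emph{Recent trends in Euclidean Ramsey theory}, Discrete Math. \textbf{136} (1994), 119--127.

\bibitem{HRY99}
F.~Hennecart, G.~Robert, and A.~Yudin, \emph{On the number of sums and differences}, Ast\'erisque \textbf{258} (1999), 173--178.

\bibitem{Iwa02}
H.~Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Grad. Stud. Math., vol.~53, Amer. Math. Soc., 2002.

\bibitem{KS03}
H.~H. Kim and P.~Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix~2 to H.~H. Kim, \emph{Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$}, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

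\bibitem{KSS26}
V.~Kova\v{c} and A.~A. Santos Sep\v{c}i\'{c}, \emph{Near-optimal density theorems for large dilates of large point configurations}, preprint, 2026, arXiv:2604.18544.

\end{thebibliography}

\end{document}
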